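\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\begin{document}
\title{How does an ion conducting glass get its ``native'' gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a deformable network, frozen at temperature $T_f$ in
equilibrium with its mobile ions, gives the ions a pseudogap $\Delta$
whatever their interactions. At all lower temperatures the concentration of
vacancies and interstitial ions is at most of order $\exp(-\Delta/8k_BT_f)$.
For short-range interactions of any strength the pseudogap is a true mobility
gap: the dc activation energy at the Fermi level of the melt is at least
$\Delta/2-O(\sqrt{\Delta k_BT_f})$. Both exponents are optimal.
\end{abstract}
\maketitle

In 2002 Dyre proposed that an ion conducting glass has one low-energy
``native'' site per ion, separated by a band gap from all other sites, so that
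it conducts like an intrinsic semiconductor \cite{dyr03}. The proposal, which
builds on the Fermi statistics of mobile ions \cite{kir85,bar99}, was supported
by qualitative arguments. Simulations have since shown that there are only
slightly more sites than ions \cite{lam03,hab04,vog04}. They have also shown
that, because of ion-ion interactions, average site energies do not determine
the occupations \cite{lam09}. Current hopping theories take the distribution of
site energies and the vacancy fraction as input, leave out interactions other
than site exclusion, and factorize correlations \cite{bos21,loh26,lei26}. Below
the gap is derived from the way the glass is made, with the interactions
treated exactly. Part of Dyre's picture becomes a theorem and part of it must
be changed. We proceed by asking five questions.

The first one concerns the preparation:
\begin{itemize}
\item {\it What does the network remember about the ions?}
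\end{itemize}
Consider $M$ sites with occupation numbers $n_i=0,1$, and let $x$ denote the
network coordinates that freeze at the glass transition. The energy $H(x,n)$
includes the term $-\mu_fN$, where $\mu_f$ is the chemical potential of the
melt and $N=\sum_in_i$. It may contain any ion-ion interaction, Coulomb forces
included. We take $H$ to be independent of temperature, and smooth and
confining in $x$.

The glass is made by drawing $(x,n^0)$ from the Boltzmann distribution at the
fictive temperature $T_f$ and then keeping $x$ fixed. The sites with $n^0_i=1$
are the native ones. Averages and probabilities are denoted by $\av$ and $\pr$,
and $\pi$ is the distribution of $n^0$. We write $\beta=1/k_BT$ and
$\beta_f=1/k_BT_f$.

Let $a$ and $b$ be ion configurations that differ on $k$ sites. Put
$D(x)=H(x,b)-H(x,a)$, and let $\langle\cdot\rangle_s$ be the Boltzmann average
over $x$ at $T_f$ with energy $H_s=H(x,a)+sD(x)$. Our basic assumption is that
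for some $\Delta>0$, independent of system size,
\begin{equation}\label{ass}
\beta_f\,{\rm Var}_s(D)\ge k\Delta
\end{equation}
for all $a$, $b$ and $0\le s\le1$. The left-hand side equals
$-d\langle D\rangle_s/ds$. Thus a site is on average at least $\Delta$ deeper
if the network has equilibrated around an ion there than if it has equilibrated
around the empty site.

Equation (\ref{ass}) holds whenever the ions pull on cages of finite stiffness.
Let $\partial$ be the derivative along a fixed direction in $x$ space, for
instance the one that moves each of the $k$ cages a unit distance the way it is
pulled. Integration by parts gives
${\rm Cov}_s(D,\partial H_s)=k_BT_f\langle\partial D\rangle_s$ and
${\rm Var}_s(\partial H_s)=k_BT_f\langle\partial^2H_s\rangle_s$. By the
Cauchy-Schwarz inequality we get the Cram\'er-Rao bound
\[
\beta_f{\rm Var}_s(D)\ge
\langle\partial D\rangle_s^2/\langle\partial^2H_s\rangle_s .
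\]
If $|\langle\partial D\rangle_s|\ge kF$ and
$\langle\partial^2H_s\rangle_s\le kK$, one may therefore take $\Delta=F^2/K$.
The network energy need be neither harmonic nor convex.

Some of the results refer to a {\it harmonic network}. Here $H$ is the sum of a
positive quadratic form in $x$, a term $\sum_i\epsilon_i(x)n_i$ with
$\epsilon_i$ affine in $x$, and an arbitrary $U(n)$. Given $n^0$, the vector
$\epsilon$ is Gaussian with mean $\epsilon^0-An^0$ and covariance $k_BT_fA$,
where $A$ is the susceptibility matrix. We then assume $A\ge\Delta{\bf 1}$,
which implies Eq.~(\ref{ass}). The case $A=\Delta{\bf 1}$ is called {\it
independent cages}.

The mechanism itself is an old one. For a single harmonic site $\Delta$ is
twice Marcus' reorganization energy \cite{mar56}, and filled and empty sites
form Gerischer's two Gaussian bands \cite{ger60}. Related ideas are site
adaptation in the dynamic structure model \cite{bun94}, frozen defect
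equilibria in amorphous silicon \cite{bar86}, and the polaron theory of memory
in hopping insulators \cite{bur07}. In statistical inference our preparation is
known as a planted ensemble \cite{zde16}. What is added here are bounds on the
spectrum, the defects and the conductivity of the interacting many-ion system.

This leads to the second question:
\begin{itemize}
\item {\it What does it cost to rearrange the ions in the frozen network?}
\end{itemize}
Define
\[
w=\sqrt{\Delta k_BT_f},\qquad q=e^{-\Delta/8k_BT_f}.
\]
We use Chernoff's method as it is used in coding theory \cite{gal68}. Let
$Z_s=\int e^{-\beta_fH_s}dx$, divided by the total partition function. Then
$Z_0=\pi(a)$ and $Z_1=\pi(b)$, and Eq.~(\ref{ass}) says that
$d^2\ln Z_s/ds^2\ge\beta_fk\Delta$. Hence
\begin{align}
Z_s&=\av\big[{\bf 1}_{\{n^0=a\}}e^{-s\beta_fD}\big]\nonumber\\
&\le\pi(a)^{1-s}\pi(b)^s\,e^{-\beta_fk\Delta s(1-s)/2}.\label{pair}
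\end{align}
Fix a set $S$ of $k$ sites. Let $D_S$ be the energy needed, at fixed $x$, to
reverse the native occupation of every site in $S$. Take $b$ to be $a$ reversed
on $S$ and sum over $a$. Since $a\mapsto b$ is a bijection, H\"older's
inequality gives $\sum_a\pi(a)^{1-s}\pi(b)^s\le1$. The interactions enter only
through $\pi$, so they drop out at this point:
\[
\av\,e^{-s\beta_fD_S}\le e^{-\beta_fk\Delta s(1-s)/2}.
\]
Markov's inequality with $s=t/\Delta$ now yields, for $0\le t\le\Delta$,
\begin{equation}\label{tail}
\pr\big[D_S\le k(\Delta/2-t)\big]\le e^{-kt^2/2w^2}.
\end{equation}
For a single site, $D_i$ is the site energy including all interactions,
measured from $\mu_f$ downwards for a native site and upwards for a non-native
one. So the two bands are kept $\Delta-O(w)$ apart, and the expected fraction
of sites on the wrong side of $\mu_f$ is at most $q$.

The gap need not be empty, and for a harmonic network it never is. Let $u_i$ be
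the free energy of reversing site $i$ in the melt, that is, $k_BT_f$ times the
decrease of $\ln\pi$. Doing the Gaussian integral over $x$ one finds that,
given $n^0$, $D_i$ is Gaussian with mean $A_{ii}/2+u_i$ and variance
$w_i^2=A_{ii}k_BT_f$. For any $J>0$ its probability density at zero is thus at
least
\begin{equation}\label{floor}
\frac{\pr[|u_i|\le J]}{\sqrt{2\pi}\,w_i}\,e^{-(A_{ii}/2+J)^2/2w_i^2}.
\end{equation}
Altogether:
\begin{itemize}
\item {\bf Whatever the interactions, rearranging $k$ given sites costs at
least $k(\Delta/2-t)$, except with the probability in Eq.~(\ref{tail}). For a
harmonic network this gap is a pseudogap, with nonzero density of states at the
Fermi level.}
\end{itemize}

The ions remain mobile after the network has frozen, and they might use the
cheap rearrangements to drift far from $n^0$. We must therefore ask:
\begin{itemize}
\item {\it How many vacancies and interstitial ions are there?}
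\end{itemize}
Let the ions evolve from $n^0$ by any Markov dynamics that conserves $N$ and
obeys detailed balance at a temperature $T\le2T_f$. The probability of going
from $a$ to $b$ in a given time is $e^{-\beta D}$ times that of going from $b$
to $a$. It is therefore at most
\[
\min(1,e^{-\beta D})\le e^{-\beta_fD/2}.
\]
The same bound holds for the canonical equilibrium probability of $b$.

Let $v$ be the number of empty native sites, which is also the number of
interstitial ions. Condition on $N$, normalizing $\pi$ accordingly. Equation
(\ref{pair}) with $s=1/2$ and $k=2v$ gives
\[
\pr[n^0=a,\,n=b]\le\tfrac12\big[\pi(a)+\pi(b)\big]q^{2v}.
\]
Each configuration has $\binom Nv\binom{M-N}v$ partners with a given $v$. The
probability of having $v$ vacancies is consequently at most $Q^{2v}/(v!)^2$,
where $Q=q\sqrt{N(M-N)}$. It follows that
$\av\,e^{2v}\le[\sum_v(eQ)^v/v!]^2=e^{2eQ}$, and by Jensen's inequality
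\begin{equation}\label{mass}
\av\,v\le e\sqrt{N(M-N)}\;e^{-\Delta/8k_BT_f}.
\end{equation}
This resembles the intrinsic carrier density of a semiconductor, but with $T$
replaced by $4T_f$.
\begin{itemize}
\item {\bf Whatever the interactions, at all times and all $T\le2T_f$ the ions
occupy the native sites except for a number of vacancy-interstitial pairs
bounded by Eq.~(\ref{mass}).}
\end{itemize}

The bound does not go to zero with $T$, so it does not by itself explain an
Arrhenius conductivity. The central question is thus:
\begin{itemize}
\item {\it Can the states in the gap carry a dc current?}
\end{itemize}
Let the sites form an $L\times L\times L$ cubic lattice between two electrodes
of chemical potential $\mu_f+\delta$. Ions jump between nearest neighbors, and
between each electrode and the adjacent face. The rates may depend on $x$ and
$n$ in any way, provided they obey detailed balance and do not exceed $\nu$. A
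common barrier may be included in $\nu$. The ion charge and the lattice
constant are set to one. From now on $C$ and $c$ denote positive constants that
depend at most on the interaction range $R$ introduced below.

Let $p(n)$ be the equilibrium distribution at temperature $T$ for given $x$.
For each jump $e:n\to n'$, counted once together with its reverse, let
$\kappa_e$ be $p(n)$ times the rate. Detailed balance implies
$\kappa_e\le\nu\min[p(n),p(n')]$. Put $\chi_e=1$ if an ion enters from the left
electrode and $\chi_e=0$ otherwise. The exact conductance is given by the
standard variational principle \cite{sch76,spo91}
\begin{equation}\label{var}
G=\beta\min_f\sum_e\kappa_e\big[\chi_e+f(n')-f(n)\big]^2 .
\end{equation}
Indeed, write the steady state at a small voltage $V$ as $p(1-\beta Vf)$. The
current through $e$ is then $\beta V\kappa_e[\chi_e+f(n')-f(n)]$, and
stationarity is the Euler equation of Eq.~(\ref{var}). The conductivity is
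$\sigma=\limsup_{L\to\infty}\av\,G/L$.

We first derive a many-ion version of the percolation argument of
Ref.~\cite{amb71}. Suppose that, depending on the preparation, each site is
labeled good or bad, and each good site is assigned a preferred occupation
$m_i$. For a bad site $j$ let $r_j$ be the distance to the farthest site of its
nearest-neighbor cluster of bad sites. Distances are in the maximum norm, and
$r_j=0$ for good sites. Assume that

(i) for each good site, $p(n_i\ne m_i)$ is at most $P$ on average over the
preparations having a given pattern of labels;

(ii) $\pr[r_j\ge r]\le Ce^{-cr}$ for all $j$, $r$ and $L$.

\noindent Then
\begin{equation}\label{crit}
\sigma\le C\beta\nu P .
\end{equation}
To see this take $f=-\sum_i\phi_in_i$, with $\phi=1$ on the left electrode and
$\phi=0$ on the right. A bond $ij$ contributes $\beta(\phi_i-\phi_j)^2$ times
the sum of its $\kappa_e$. Every jump across the bond has $n_i\ne m_i$ either
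before or after, so this sum is at most $\nu\,p(n_i\ne m_i)$ if $i$ is good.

Start from the linear profile $\phi$, which gives $G/L\le\beta\nu$. We keep it
if a bad cluster touches both electrodes, an event whose probability tends to
zero by (ii). Otherwise make $\phi$ constant on each bad cluster. Use the
electrode value if the cluster touches an electrode, and the value at any one
of its sites if it does not. Now $\phi$ drops only across bonds with a good
end, and by at most $(r_j+2)/(L+1)$, where $j$ is the other end. There are
$O(L^3)$ bonds and $\av(r_j+2)^2\le C$. This proves Eq.~(\ref{crit}).

Consider first short-range interactions. Let $H=H^R+H'$. Here $H^R$ is a sum of
terms of {\it any} strength, each involving $x$ and a group of sites of
diameter at most $R\ge1$. The remainder $H'$ changes by at most $\eta$ when one
occupation is reversed; it may be, e.g., the tail of a screened Coulomb
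potential. Define $z=(2R+1)^3$ and
\begin{equation}\label{theta}
t=2w\sqrt{\ln(4ez^2)},\qquad
\theta=\frac\Delta2-t-2\eta-|\delta| .
\end{equation}
We may assume $\theta>0$, since otherwise the result below follows from
$\sigma\le\beta\nu$.

An {\it island} is a set of sites connected by steps of length at most $R$. By
the usual count of lattice animals, at most $(ez)^k$ islands of $k$ sites
contain a given site. Two islands are {\it separated} if their distance exceeds
$R$. Let $D^R_\gamma$ be the part of $D_\gamma$ that comes from $H^R$, and call
the island $\gamma$ {\it soft} if
\[
D^R_\gamma\le|\gamma|(\Delta/2-t-\eta).
\]
A site is bad if it belongs to a soft island. For good sites put $m_i=n_i^0$.

To check (i), let $i$ be good and $n_i\ne n_i^0$. Let $\gamma$ be the maximal
island of reversed sites that contains $i$. It is not soft, and it is separated
from all other reversed sites. Restoring $n^0$ on $\gamma$ therefore lowers
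$H^R$ by exactly $D^R_\gamma$, and it lowers $H-\delta N$ by at least
$\theta|\gamma|$. For given $\gamma$ this operation is one-to-one. Thus
\[
p(n_i\ne m_i)\le\sum_{k\ge1}\big(ez\,e^{-\beta\theta}\big)^k .
\]
We may take $P=2ez\,e^{-\beta\theta}$: this bounds the series when $P\le1$, and
is trivially a bound otherwise.

To check (ii), note that $D^R$ is additive over pairwise separated islands. If
these are all soft, their union $S$ has $D_S\le|S|(\Delta/2-t)$. By
Eq.~(\ref{tail}) the probability of this is at most $(4ez^2)^{-2|S|}$.

Suppose now that $r_j\ge r\ge1$. Then there is a sequence of soft islands, with
consecutive members not separated, that leads from $j$ to a site at distance at
least $r$. In a shortest such sequence all non-consecutive members are
separated. Let $k$ be the sum of the sizes of its members, so that $k\ge r/R$.
Either the odd or the even members have total size at least $k/2$. A given
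sequence of this form is thus entirely soft with probability at most
$(4ez^2)^{-k}$.

It remains to count the sequences. There are at most $2^k$ ways to choose the
sizes. After an island of size $l$ there are at most $lz\le z^l$ ways to choose
a site of the next island within distance $R$. The shapes contribute at most
$(ez)^k$. The total is at most $(2ez^2)^k$, and so
\[
\pr[r_j\ge r]\le\sum_{k\ge r/R}2^{-k}\le2^{1-r/R}.
\]
From Eq.~(\ref{crit}) we conclude that at every temperature
\begin{equation}\label{main}
\sigma\le C\beta\nu\,e^{-\theta/k_BT}.
\end{equation}

Consider next interactions of arbitrary range, in particular unscreened Coulomb
forces. Here we take a harmonic network, $T=T_f$ and $\delta=0$. By
Eq.~(\ref{var}) the conductance is largest for Metropolis rates,
$\kappa_e=\nu\min[p(n),p(n')]$, and it then depends on $x$ only through
$\epsilon$. The distribution of $(\epsilon,n^0)$ is determined by $A$,
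$\epsilon^0$ and $U$. We may therefore replace the network by two independent
ones with susceptibilities $\Delta{\bf 1}$ and $A-\Delta{\bf 1}$. The first of
these contributes $y_i-\Delta/2$ to $\epsilon_i-\epsilon_i^0$, where
\begin{equation}\label{y}
y_i=(1-2n_i^0)(\Delta/2+w\xi_i).
\end{equation}
The $\xi_i$ are standard Gaussian variables, independent of each other and of
$n^0$.

Call $i$ bad if $|y_i|<\Delta/2-w$. Sites are then bad independently, with
probability below $\pr[\xi_i<-1]<0.16$. There are at most $6\cdot5^{r-1}$
self-avoiding paths of $r$ steps from a given site, so (ii) holds. For a good
site put $m_i=0$ if $y_i>0$ and $m_i=1$ otherwise. Then $n_i^0\ne m_i$ exactly
when $\Delta/2+w\xi_i<0$. Given all the $|y_j|$, this has probability
$1/(1+e^{\beta_f|y_i|})$. At $T=T_f$ and $\delta=0$ the pair $(x,n)$ is
distributed as $(x,n^0)$, so (i) holds as well. We obtain
\begin{equation}\label{coul}
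\sigma(T_f)\le C\beta_f\nu\,e^{-(\Delta/2-w)/k_BT_f}.
\end{equation}
\begin{itemize}
\item {\bf For short-range interactions of any strength the native gap is a
mobility gap. The conductivity obeys Eq.~(\ref{main}) at all temperatures, and
is activated for every Fermi level within $\Delta/2-t-2\eta$ of $\mu_f$. For a
harmonic network Eq.~(\ref{coul}) holds whatever the range of the
interactions.}
\end{itemize}

In a real sample $\delta$ is fixed by requiring the mean number of ions to be
that of the melt. This gives $\delta=0$ at $T_f$. It gives $\delta=0$ at all
temperatures if the model has particle-hole symmetry, however strong the
interactions.

A further case is that of independent cages with $|u_i|\le J$ for all
configurations. The energy of adding an ion at $i$ is then always within $J$ of
$y_i-\delta$. The labels just used satisfy (i) at any $T$, with
$P=\exp[-\beta(\Delta/2-w-J-|\delta|)]$. Hence
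\begin{equation}\label{weak}
\sigma\le C\beta\nu\,e^{-(\Delta/2-w-J-|\delta|)/k_BT}.
\end{equation}
Moreover, for $T\le T_f$ neutrality implies $|\delta|\le2J$. To show this,
define $\Phi(y)=1/(1+e^{\beta y})$ and $g(\tau)=\av\,\Phi(\Delta/2+w\xi-\tau)$.
Up to a constant factor,
\[
g(\tau)=e^{\beta_f\tau/2-\tau^2/2w^2}\int W(y)\,e^{-\tau y/w^2}dy ,
\]
where $W(y)=e^{\beta_fy/2-y^2/2w^2}\Phi(y)$. For $y\ge0$ one has
$W(-y)/W(y)=e^{(\beta-\beta_f)y}\ge1$. Therefore
$g(\tau)\ge e^{\beta_f\tau}g(-\tau)$ for $\tau\ge0$. The mean occupation
$\rho_i$ in the melt obeys $\rho_i/(1-\rho_i)\le e^{\beta_fJ}$. By
Eq.~(\ref{y}), the mean occupation in the glass exceeds $\rho_i$ by at least
\[
(1-\rho_i)\,g(\delta-J)-\rho_i\,g(J-\delta).
\]
This is positive for every site if $\delta>2J$, which violates neutrality. The
case $\delta<-2J$ is excluded in the same way, by interchanging ions and holes.

One question is left:
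\begin{itemize}
\item {\it Can the exponents be improved?}
\end{itemize}
They cannot. Take independent cages with $u_i=0$, $\delta=0$ and Metropolis
rates. Half of the sites are native. The site energies $y_i$ are independent,
with density
\[
\frac{q}{\sqrt{2\pi}\,w}\,\cosh(\beta_fy/2)\,e^{-y^2/2w^2}.
\]
As $T\to0$ the ions in a large sample fill the sites with $y_i<0$. The fraction
of native sites left vacant tends to
\begin{equation}\label{frac}
\pr[\xi>\Delta/2w]\simeq q\sqrt{2k_BT_f/\pi\Delta},
\end{equation}
where the last form applies for $\Delta\gg k_BT_f$. This matches the exponent
in Eq.~(\ref{mass}).

For the conductivity we need two facts about site percolation on the cubic
lattice. The threshold obeys $p_c<1/2$ \cite{cam85}. Above the threshold, with
probability tending to one, at least $cL^2$ disjoint open paths join opposite
faces of the cube \cite{gri90}. Fix a number $\alpha\ge1$ such that
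$\pr[|\xi|\le\alpha]>2p_c$. Assume $\Delta\ge6\alpha w$ and $T\le T_f$, and put
$E=\Delta/2+\alpha w$. The sites with $E/2\le y_i\le E$ include all non-native
sites with $|\xi_i|\le\alpha$, so they provide $cL^2$ such paths. Deleting all
other bonds can only lower Eq.~(\ref{var}). Since $p$ is a product
distribution, $G$ is then at least the sum of the conductances of the paths.

Number the sites of one path $1,\dots,\ell$, and treat the electrodes as sites
$0$ and $\ell+1$ of zero energy. Given a configuration $n$ of the path, list
its empty sites together with the electrodes. For consecutive entries $h<h'$,
start from $n$ with an extra ion at $h$ and perform the jumps
\[
h'-1\to h',\quad h'-2\to h'-1,\quad\dots,\quad h\to h+1 .
\]
This leaves $n$ with an extra ion at $h'$. Going through the whole list gives a
closed cycle of configurations, in which each bond is crossed once. The
brackets in Eq.~(\ref{var}) add up to one along this cycle. Let $I_e$ be the
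total weight $p(n)$ of the cycles that use the jump $e$. Averaging over $n$ and
using the Cauchy-Schwarz inequality, we find that the conductance of the path
is at least $\beta/\sum_eI_e^2/\kappa_e$.

Put $k=h'-h$. For given $e$ and $k$ there are at most $k$ choices of $h$, and
each determines $n$. Since $\sum_kk\cdot k^{-3}<2$, the Cauchy-Schwarz
inequality gives $I_e^2\le2\sum k^3p(n)^2$, summed over the cycles that use
$e$. Before and after the jump the configuration is $n$ with ions added at $h$
and $h'$ and one removed at some $j$, where $h\le j\le h'$. Its energy exceeds
that of $n$ by $y_h+y_{h'}-y_j$. Thus $\nu p(n)/\kappa_e$ is at most
$e^{\beta E}$ if $k=1$ and at most $e^{3\beta E/2}$ if $k\ge2$. A given bond
has a given $k$ with probability at most $ke^{-(k-1)\beta E/2}$, because $k-1$
sites must be occupied. As $\beta E\ge1$,
\begin{align*}
\sum_e\frac{I_e^2}{\kappa_e}&\le\frac{2(\ell+1)}{\nu}\,e^{\beta E}
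\Big[1+\sum_{k\ge2}k^4e^{-(k-2)\beta E/2}\Big]\\
&\le C(\ell+1)\,e^{\beta E}/\nu .
\end{align*}
The $cL^2$ paths have total length at most $L^3$, so the sum of $1/(\ell+1)$
over the paths is at least $cL$. Together with Eq.~(\ref{weak}) this gives
\begin{equation}\label{two}
c\,e^{-\beta(\Delta/2+\alpha w)}\le\frac{\sigma}{\beta\nu}\le
C\,e^{-\beta(\Delta/2-w)} .
\end{equation}
The activation energy is therefore $\Delta/2+O(w)$, matching the leading term
in Eq.~(\ref{main}).

These results change the semiconductor analogy. In the example the conductivity
has, to leading order, the activation energy of an intrinsic semiconductor. Yet
the defects do not disappear on cooling. Their number is set at the glass
transition, in agreement with a remark of M\"uller and coworkers \cite{mul07}.
Conduction is activated because the states deep in the gap do not percolate, so
the proper analogue is an {\it amorphous} semiconductor.

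Two further consequences may be noted. Lowering $T_f$ at fixed $\Delta$ reduces
the bound on the number of defects and raises the bound on the activation
energy, which gives a quantitative form to the annealing effect discussed in
Ref.~\cite{dyr03}. Also, Eqs.~(\ref{frac}) and (\ref{two}) tie the frozen
vacancy fraction to the activation energy $E_a$ of $\sigma/\beta\nu$: its
logarithm is $-E_a/4k_BT_f$ to leading order. As an illustration only,
$\Delta=1.3$~eV and $T_f=1000$~K give 2--3\% vacancies. This is of the same
order as the 3--10\% of vacant sites reported from simulations \cite{bos21},
although these are defined somewhat differently.

The limits of what has been proved should be stated. The network is assumed to
freeze abruptly at one temperature, and the transport bounds assume single-ion
jumps between neighboring sites. For unscreened Coulomb forces
Eqs.~(\ref{tail}) and (\ref{mass}) hold in full, but the activated bound on
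$\sigma$ has been proved only at $T_f$. For strong interactions without
particle-hole symmetry we have not bounded the shift $\delta$ required by
neutrality. Finally, the constant in Eq.~(\ref{theta}) is crude. For $R=1$ it
gives $t\simeq6w$, so Eq.~(\ref{main}) is informative only for
$\Delta\gtrsim150\,k_BT_f$, whereas Eq.~(\ref{coul}) requires just
$\Delta>4k_BT_f$.

In summary, the single inequality (\ref{ass}) on the response of the network
controls the excitation spectrum and the number of defects for arbitrary
ion-ion interactions, and the dc conductivity for short-range ones.

{\bf Conclusion:} Freezing a deformable network around its ions produces a
native gap. The gap in general contains states, but for short-range
interactions and $\Delta\gg k_BT_f$ it is a true gap for conduction.

\end{document}
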